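\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cond}{cond}

\title[Fundamental periods of integer tilings]{Fundamental periods of tilings\\
by integer sets of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a finite integer tile whose cardinality has $r$ distinct prime
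factors. Hu, Wang, Wang and Zhu found the fundamental periods of the tilings
of $A$ for $r=1$. For every $r$, we describe the tilings by digit functions,
compute their least common period, and give a divisibility criterion that
every fundamental period $N$ satisfies. The criterion is also sufficient when
$N/|A|$ has no prime factor smaller than $r-1$. It therefore determines all
fundamental periods when $r\leq3$. We show that the threshold $r-1$ is sharp
and that sufficiency fails for $r=4$. Without the hypothesis on small primes,
deciding whether $N$ is a fundamental period is NEXP-complete, even for a
fixed value of $r$. Hence no criterion with short, efficiently checkable
witnesses covers all tiles.
\end{abstract}
\maketitle

\section{Introduction}

We write $A\oplus T=\Z$ when each integer equals $a+t$ for exactly one pair
$(a,t)\in A\times T$. If $A$ is finite, it is then called a tile, and $T$ is a
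\emph{tiling} of $A$. Such a set $T$ is periodic \cite[Lemma~1.2]{CM}, and its
least positive period $\per(T)$ is its \emph{fundamental period}. We study the
set $\M(A)$ of fundamental periods of all tilings of $A$. Hu, Wang, Wang and
Zhu \cite[Theorem~1.1]{HWWZ} determined $\M(A)$ when $|A|$ is a prime power.
Here the cardinality is arbitrary.

Fix a tile $A$ with $|A|>1$ and $\min A=0$, and let $p_1,\ldots,p_r$ be the
distinct primes dividing $|A|$. Let $S_A$ be the set of prime powers $s>1$ for
which the cyclotomic polynomial $\Phi_s(x)$ divides $A(x)=\sum_{a\in A}x^a$.
Let $P_i$ be the largest power of $p_i$ in $S_A$, and put $P=P_1\cdots P_r$.
A prime power is \emph{selected} if it lies in $S_A$ and \emph{free}
otherwise. A positive integer is free if it is a least common multiple of free
prime powers; this includes $1$. We write $m^\circ$ for the largest free
divisor of $m$, and $v_p$ for the $p$-adic valuation. For an integer
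$\delta\neq0$ and a nonempty set $I\subset\{1,\ldots,r\}$, define
\begin{equation}\label{eq:differences}
\begin{split}
S(\delta)&=S_A\cap\{p^{v_p(\delta)+1}:p\text{ prime}\},\\
\E_I&=\bigl\{\delta\in A-A:\delta\neq0,\ S(\delta)=\{P_i:i\in I\}\bigr\}.
\end{split}
\end{equation}
The sets $\E_{\{i\}}$ are nonempty by Corollary~\ref{cor:standard}. Put
\begin{equation}\label{eq:data}
D_i=(\gcd\E_{\{i\}})^\circ,\qquad L=\lcm(P,D_1,\ldots,D_r).
\end{equation}

All periods of tilings of $A$ are multiples of $P$. For a positive multiple
$N$ of $P$, put
\begin{equation}\label{eq:local-data}
N_i=\gcd(N,D_i)^\circ,\qquad G=\gcd(N_1,\ldots,N_r),\qquad
K=\prod_{\ell^j\mid G,\ \ell^j\notin S_A}\ell,
\end{equation}
where $\ell^j$ runs over prime powers. A tuple $(d_1,\ldots,d_r)$ of free
integers with $G\mid d_i\mid N_i$ is \emph{compatible} if it has the following
property for every nonempty $I$:
\begin{equation}\label{eq:compatible}
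\begin{gathered}
\text{if the quotients $d_i/G$ with $i\in I$ are pairwise coprime,}\\
\text{then each $\delta\in\E_I$ is divisible by some $d_i$ with $i\in I$.}
\end{gathered}
\end{equation}
We call $N$ \emph{admissible} if it is the least common multiple of $P$ and
the entries of $K$ compatible tuples, not necessarily distinct.

The main theorem compares $\M(A)$ with the set of admissible integers.

\begin{theorem}\label{thm:periods}
The least common period of all tilings of $A$ is $L$, and every $N\in\M(A)$ is
admissible. Conversely, $N\in\M(A)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $N$ is admissible and $N/|A|$ has no prime factor smaller than $r-1$;
\item[(ii)] $P\mid N\mid L$ and $K\geq r$.
\end{enumerate}
In particular, if $|A|$ has at most three distinct prime factors, then $\M(A)$
is exactly the set of admissible integers.
\end{theorem}

For $r=1$, case (ii) gives $\M(A)=\{N:P\mid N\mid L\}$, which is the set found
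in \cite{HWWZ}. For $r=2$ the tuples can also be eliminated.

\begin{corollary}\label{cor:two}
Let $r=2$ and $P\mid N\mid L$. Let $e_i$ be the product of those prime powers
exactly dividing $N_i$ that do not divide $P$. Then $N\in\M(A)$ if and only if
$G>1$ or every element of $\E_{\{1,2\}}$ is divisible by $e_1$ or by $e_2$.
\end{corollary}

Theorem~\ref{thm:periods} rests on a description of all tilings with a given
period. Let $P\mid N$ and $\Z_N=\Z/N\Z$. We call the prime powers dividing $N$
\emph{positions}. The \emph{digit} of a residue at the position $\ell^j$ is
the coefficient of $\ell^{j-1}$ in its base-$\ell$ expansion. By the Chinese
remainder theorem, the digits are independent coordinates on $\Z_N$. Let
$Y\subset\Z_N$ consist of the residues whose selected digits vanish, and let
$\varepsilon_s$ have digit $1$ at $s$ and $0$ elsewhere. Given a function
$f_s:Y\to\{0,\ldots,p-1\}$ for each $s=p^j\in S_A$, set
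\[
B_f=\Bigl\{y+\sum_{s\in S_A}f_s(y)\varepsilon_s:y\in Y\Bigr\}\subset\Z_N,
\]
and let $B_f+N\Z$ be its preimage in $\Z$. The set $Y$ is the product of the
digit sets at the free positions. The \emph{conductor} $\cond(F)$ of a
function $F$ on $Y$ is the least common multiple of the positions on which $F$
depends.

\begin{theorem}\label{thm:classification}
Let $P\mid N$. Each tiling of $A$ with period $N$ equals $B_f+N\Z$ for exactly
one family $f$. A family $f$ gives a tiling if and only if, for all nonzero
$\delta\in A-A$ and all $y,y'\in Y$,
\begin{equation}\label{eq:condition}
y\equiv y'\pmod{\gcd(\delta,N)}\quad\Longrightarrow\quad
f_s(y)=f_s(y')\text{ for some }s\in S(\delta).
\end{equation}
In that case
\begin{equation}\label{eq:period}
\per(B_f+N\Z)=\lcm\bigl(P,\ \cond(f_s):s\in S_A\bigr).
\end{equation}
\end{theorem}

The last theorem shows that the hypothesis on small primes in
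Theorem~\ref{thm:periods} is needed, and that it cannot be avoided by refining
\eqref{eq:compatible}. In part (ii), $N$ and the elements of $A$ are written
in binary, and reductions are polynomial-time many-one reductions.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] For every prime $\ell$ there are a tile $A$ with $r=\ell+2$ and an
admissible integer $N\notin\M(A)$ such that $\ell$ is the least prime factor
of $N/|A|$.
\item[(ii)] Deciding whether $N\in\M(A)$ is $\mathsf{NEXP}$-complete. This
remains true when $N$ is squarefree, $A$ is a complete residue system modulo
$|A|$, and $r=229$. In particular, the problem is not in $\mathsf{NP}$.
\end{enumerate}
\end{theorem}

By contrast, one can recognize tiles and compute $S_A$ in polynomial time
\cite[Theorem~1.1]{Testing}. Admissibility is in $\mathsf{NP}$: it is
equivalent to $P\mid N\mid L$ if $K\geq r$, and otherwise it is witnessed by
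fewer than $r$ tuples. The value $229$ has not been optimized, and we do not
determine the complexity for $4\leq r\leq228$.

Earlier work for general cardinality concerns the size of the periods. Upper
bounds are due to Bir\'o \cite{Biro}, Greenfeld--Tao \cite{GT} and
{\L}aba--Zakharov \cite{LZ}, and tilings with long periods to Kolountzakis
\cite{Kol} and Steinberger \cite{Steinberger}. Our tilings are built by
shifting columns, a method that goes back to Szab\'o \cite{Szabo}. The set $Y$
is the complement constructed in \cite[proof of Theorem~A]{CM}, and
Theorem~\ref{thm:classification} extends \cite[Theorem~1.2 and
Proposition~5.1]{HWWZ}. Our main outside tool is the stripe collapse argument
by which Prajapati \cite{Prajapati} proved the Coven--Meyerowitz conjecture;
see the introduction of \cite{Testing} for an independent proof of that
conjecture. Finally, $N\in\M(A)$ means that $A$ has an aperiodic complement in
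$\Z_N$. Computer searches for such complements are described in \cite{SAT}.

Section~\ref{sec:prelim} derives a restriction on differences from the
collapse argument. Theorem~\ref{thm:classification} is proved in
Section~\ref{sec:classification} and Theorem~\ref{thm:periods} in
Section~\ref{sec:periods}. The two parts of Theorem~\ref{thm:sharp} occupy
Sections~\ref{sec:sharp} and~\ref{sec:complexity}.

\section{Preliminary lemmas}\label{sec:prelim}

For $U\subset\Z_N$, form $U(x)$ and $S_U$ from nonnegative representatives.
Recall that $\Phi_{p^j}(x)\mid U(x)$ exactly when, within each class modulo
$p^{j-1}$, the elements of $U$ are equally distributed among the $p$ classes
modulo $p^j$. We need two classical facts, due to Coven--Meyerowitz
\cite[Lemma~2.1]{CM} and Sands \cite{Sands}, respectively.

\begin{lemma}\label{lem:classical}
Let $U,V\subset\Z_N$ and $|U||V|=N$.
\begin{enumerate}
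\item[(i)] If $U\oplus V=\Z_N$, then $S_U$ and $S_V$ partition the prime
powers dividing $N$, and $|U|=\prod_{s\in S_U}\Phi_s(1)$.
\item[(ii)] One has $U\oplus V=\Z_N$ if and only if no nonzero element of
$U-U$ has the same order as an element of $V-V$.
\end{enumerate}
\end{lemma}

Let $N=p^em$ with $p$ prime, $e\geq1$ and $p\nmid m$. Identify $\Z_N$ with
$\Z_{p^e}\times\Z_m$ and $\Z_{N/p}$ with $\Z_{p^{e-1}}\times\Z_m$. For
$U\subset\Z_N$ and $0\leq i<p$, put
\[
U_i=\{(x,y)\in\Z_{N/p}:(i+px,y)\in U\}.
\]
The next lemma is Prajapati's \cite[Sections~3--5]{Prajapati}. We include a
proof for completeness. Its first step uses the divisor isometries of
{\L}aba--Londner \cite{LL} in place of character identities; the rest follows
\cite{Prajapati}.

\begin{lemma}\label{lem:collapse}
Suppose $U\oplus V=\Z_N$ and $p\in S_U$. For any
$h_0,\ldots,h_{p-1}\in\Z_{p^{e-1}}$, the sets $V_j+(h_j,0)$ are pairwise
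disjoint, and their union $V^*$ satisfies $U_i\oplus V^*=\Z_{N/p}$ for every
$i$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a permutation of $\{0,\ldots,p-1\}$. The map
$(j+px,y)\mapsto(-\sigma(j)+p(x+h_j),y)$ preserves the order of every
difference. By Lemma~\ref{lem:classical}(ii), it sends $V$ to another
complement of $U$. Restricting that tiling to the multiples of $p$ gives
\[
\sum_j\one_{U_{\sigma(j)}}*\one_{V_j+(h_j,0)}=1\qquad\text{on }\Z_{N/p}.
\]
Varying a single $h_j$ shows that $(\one_{U_i}*\one_{V_j})(x,y)$ is
independent of $x$. Call it $E_{ij}(y)$. For each $y$, the matrix
$(E_{ij}(y))$ has entries in $\{0,1\}$, and every permutation meets exactly
one entry $1$. Any two such entries therefore share a row or a column, so all
of them lie in one line. They fill this line, since otherwise some permutation
would miss them. Let $R$ be the set of $y$ for which the line is a row, and
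let $C=\Z_m\setminus R$.

The function $p^{e-1}E_{ij}$ is the convolution of the projections of $U_i$
and $V_j$ to $\Z_m$, counted with multiplicity. Hence
$E_{i0}*E_{0j}=E_{00}*E_{ij}$. Modulo $p$ we have
\[
\sum_iE_{i0}\equiv\one_R,\qquad\sum_jE_{0j}\equiv\one_C,\qquad
\sum_{i,j}E_{ij}\equiv0,
\]
so $\one_R*\one_C\equiv0$. Thus $\one_R*\one_R$ is constant modulo $p$, and so
is the $p$th convolution power of $\one_R$. That power is congruent to
$\one_{pR}$, because $p\nmid m$. It follows that $R=\varnothing$ or $R=\Z_m$.

If $R=\Z_m$, then $\sum_iE_{ij}=1$ and $|U||V_j|=N/p$ for all $j$. This gives
$p\in S_V$, contrary to Lemma~\ref{lem:classical}(i). Hence $R=\varnothing$
and $\sum_jE_{ij}=1$ for all $i$, which is the assertion.
\end{proof}

Iterating the collapse strengthens Sands's condition in the manner of Keller's
lemma for cube tilings. For $x\in\Z_N$, write
$\bar v_\ell(x)=v_\ell(\gcd(x,N))$.

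\begin{lemma}\label{lem:forbidden}
Let $U\oplus V=\Z_N$, $\delta\in U-U$ and $\beta\in V-V$. Suppose that every
prime $\ell\mid N$ satisfies
\begin{equation}\label{eq:forbidden}
\begin{split}
\bar v_\ell(\delta)<\bar v_\ell(\beta)\ &\Longrightarrow\
\ell^{\bar v_\ell(\delta)+1}\in S_V,\\
\bar v_\ell(\beta)<\bar v_\ell(\delta)\ &\Longrightarrow\
\ell^{\bar v_\ell(\beta)+1}\in S_U.
\end{split}
\end{equation}
Then $\delta=\beta=0$.
\end{lemma}

\begin{proof}
We use induction on $N$. If $\delta$ and $\beta$ have the same order, apply
Lemma~\ref{lem:classical}(ii). Otherwise choose $p$ with
$\bar v_p(\delta)\neq\bar v_p(\beta)$. By symmetry we may assume $p\in S_U$.
Then \eqref{eq:forbidden} forces $\bar v_p(\delta)\geq1$. The two elements of
$U$ with difference $\delta$ thus give two elements of a single $U_i$. Their
difference $\delta^*$ has $p$-valuation $\bar v_p(\delta)-1$ in $\Z_{N/p}$.

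In the same way, the two elements of $V$ give a difference $\beta^*$ of the
set $V^*$ in Lemma~\ref{lem:collapse}. If $\bar v_p(\beta)\geq1$, then
$\beta^*$ has $p$-valuation $\bar v_p(\beta)-1$ for any choice of the $h_j$.
If $\bar v_p(\beta)=0$, the two elements belong to different sets $V_j$, and
we choose the $h_j$ so that $\beta^*$ and $\delta^*$ have the same first
coordinate. In both cases the valuations at the other primes are unchanged.

The sets $V$ and $V^*$ have the same projection to $\Z_m$, with
multiplicities. So $S_V$ and $S_{V^*}$ have the same elements prime to $p$. By
Lemma~\ref{lem:classical}(i), so do $S_U$ and $S_{U_i}$. For $k\geq1$, the
criterion of equal distribution shows that $p^{k+1}\in S_U$ implies
$p^k\in S_{U_i}$, and that $p^{k+1}\in S_V$ implies $p^k\in S_{V^*}$. Hence
\eqref{eq:forbidden} holds for $\delta^*,\beta^*$ and the tiling
$U_i\oplus V^*=\Z_{N/p}$. By induction $\delta^*=\beta^*=0$. This gives
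$\delta=0$. It also gives $\beta=0$, since $V^*$ is a disjoint union.
\end{proof}

\section{Compatibility of the digit functions}\label{sec:classification}

Let $M\mid N$. Two residues are congruent modulo $M$ exactly when their digits
agree at all positions dividing $M$. Thus a function $F$ on $Y$ is constant on
the classes modulo $M$ if and only if $\cond(F)\mid M$. Classes of $Y$ are
always understood to be nonempty. If $d\mid N$ is free, the indicator of a
class of $Y$ modulo $d$ has conductor $d$.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Lemma~\ref{lem:classical}(i) gives $|Y|=N/|A|$. Suppose $A\oplus B=\Z_N$. If
$b,b'\in B$ have the same free digits, Lemma~\ref{lem:forbidden} applies with
$\delta=0$ and $\beta=b-b'$, so $b=b'$. Erasing the selected digits is
therefore a bijection from $B$ onto $Y$. Hence $B=B_f$ for a unique $f$.

Let $\delta\in A-A$ be nonzero and let $y\equiv y'\pmod{\gcd(\delta,N)}$. We
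prove a stronger form of \eqref{eq:condition}:
\begin{equation}\label{eq:strong}
\text{there is $s\in S(\delta)$ with $f_{s'}(y)=f_{s'}(y')$ for all selected
$s'\mid s$.}
\end{equation}
Suppose that this fails. Let $b,b'\in B$ correspond to $y,y'$, and put
$\beta=b-b'$. If $\bar v_\ell(\beta)<\bar v_\ell(\delta)$, then $b,b'$ differ
at the position $\ell^{\bar v_\ell(\beta)+1}$, where $y,y'$ agree. This
position is therefore selected. If $\bar v_\ell(\delta)<\bar v_\ell(\beta)$,
then $s=\ell^{v_\ell(\delta)+1}$ divides $N$ and $b\equiv b'\pmod s$. Since
\eqref{eq:strong} fails, $s$ is not selected, so $s\in S_B$.
Lemma~\ref{lem:forbidden} now gives $N\mid\delta$. This is impossible, because
the elements of $A$ are distinct modulo $N$.

Conversely, let $f$ satisfy \eqref{eq:condition}. Suppose that
$\delta\equiv b-b'\pmod N$ for a nonzero $\delta\in A-A$ and $b,b'\in B_f$.
Then $b,b'$ agree at all positions dividing $\gcd(\delta,N)$ and differ at all
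positions in $S(\delta)$. The corresponding points of $Y$ violate
\eqref{eq:condition}. Thus addition is injective on $A\times B_f$, and
$|A||B_f|=N$ gives a tiling.

The fundamental period is a multiple of $P$ and a divisor of $N$. If
$P\mid M\mid N$, translation by $M$ permutes $Y$, and $B_f+M$ is given by the
functions $f_s(y-M)$. So $M$ is a period exactly when every $\cond(f_s)$
divides $M$. This proves \eqref{eq:period}.
\end{proof}

The first assertion of the next corollary is a form of the main theorem of
\cite{Prajapati}.

\begin{corollary}\label{cor:standard}
If $P\mid N$, then $A\oplus Y=\Z_N$. Each $\E_{\{i\}}$ is nonempty.
\end{corollary}

\begin{proof}
Apply \eqref{eq:condition} to any tiling, with $y=y'$. It shows that
$S(\delta)\neq\varnothing$ for all nonzero $\delta\in A-A$. Hence $f=0$
satisfies \eqref{eq:condition} for every multiple $N$ of $P$. Now write
$\varepsilon_{P_i}=a+y$ with $a\in A$ and $y\in Y$. Then $a\neq0$, and every
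element of $S(a)$ is a selected position at which $\varepsilon_{P_i}$ and $y$
differ. Thus $S(a)=\{P_i\}$.
\end{proof}

\section{Possible fundamental periods}\label{sec:periods}

Fix a multiple $N$ of $P$, with the data \eqref{eq:local-data}. The integer
$G$ is free, and $K$ is the number of classes of $Y$ modulo $G$.

Our constructions change only the highest selected digit at each prime. Given
subsets $U_1,\ldots,U_r$ of $Y$, let $f_{P_i}=\one_{U_i}$ and let the other
$f_s$ vanish. Call $(U_1,\ldots,U_r)$ \emph{valid} if $B_f$ is a tiling. By
Theorem~\ref{thm:classification}, this means that for all $I$, all
$\delta\in\E_I$ and all $y,y'\in Y$,
\begin{equation}\label{eq:valid}
y\equiv y'\pmod{\gcd(\delta,N)}\quad\Longrightarrow\quad
\one_{U_i}(y)=\one_{U_i}(y')\text{ for some }i\in I.
\end{equation}
The \emph{restriction} of the tuple to $J\subset\{1,\ldots,r\}$ is obtained by
replacing $U_i$ by $\varnothing$ for $i\notin J$. If $U_i$ is a class of $Y$
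modulo a divisor of $N_i$, then the restriction to $\{i\}$ is valid, because
$N_i$ divides every element of $\E_{\{i\}}$.

\begin{lemma}\label{lem:nerve}
\begin{enumerate}
\item[(i)] A tuple $(U_1,\ldots,U_r)$ is valid if its restriction to $J$ is
valid for every nonempty $J$ such that $U_J=\bigcap_{j\in J}U_j$ is nonempty.
\item[(ii)] The integer $G$ divides every element of every $\E_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work modulo $x^N-1$ and put $X_i=x^{\varepsilon_{P_i}}$. Then
\[
B_f(x)=\sum_{y\in Y}x^y\prod_{i=1}^r\bigl(1+\one_{U_i}(y)(X_i-1)\bigr)
=Y(x)+\sum_{J\neq\varnothing}U_J(x)\prod_{j\in J}(X_j-1).
\]
Let $\Psi_J=A(x)U_J(x)\prod_{j\in J}(X_j-1)$. Since $A\oplus Y=\Z_N$, the
restriction to $J$ is valid if and only if
$\sum_{\varnothing\neq J'\subset J}\Psi_{J'}=0$. Under the hypothesis of (i),
induction on $|J|$ gives $\Psi_J=0$ whenever $U_J\neq\varnothing$. The other
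$\Psi_J$ vanish by definition, and (i) follows.

For (ii), take every $U_i$ equal to the same class $U$ of $Y$ modulo $G$. The
restrictions to singletons are valid, so $\Psi_{\{j\}}=0$ for all $j$. Each
$\Psi_J$ is a multiple of some $\Psi_{\{j\}}$, so the whole tuple is valid.
For $\delta\in\E_I$, condition \eqref{eq:valid} now says that $\one_U$ is
constant on the classes modulo $\gcd(\delta,N)$. Hence
$G=\cond(\one_U)$ divides $\delta$.
\end{proof}

\begin{proposition}\label{prop:construction}
Suppose that $N$ is the least common multiple of $P$ and the entries of $K$
compatible tuples. Suppose also that, in each tuple, every prime $\ell$
divides at most $\ell$ of the quotients $d_i/G$. Then $N\in\M(A)$.
\end{proposition}

\begin{proof}
Match the tuples with the classes of $Y$ modulo $G$. Consider a class $C$ and
its tuple $(d_i)$. For a prime $\ell$, let $s_\ell$ be the least free power of
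$\ell$ that does not divide $G$. If $\ell\mid d_i/G$, then $s_\ell\mid d_i$,
since $d_i$ is free. There are at most $\ell$ such indices $i$, and we assign
distinct digits at $s_\ell$ to them. For each $i$, choose a class
$U_i^C\subset C$ of $Y$ modulo $d_i$ with all the digits assigned to $i$.

If the sets $U_j^C$ with $j\in J$ have a common point, then the quotients
$d_j/G$ with $j\in J$ are pairwise coprime. The restriction to $J$ then
satisfies \eqref{eq:valid}: this is trivial for $I\not\subset J$, and it
follows from \eqref{eq:compatible} for $I\subset J$. By
Lemma~\ref{lem:nerve}(i), the tuple $(U_1^C,\ldots,U_r^C)$ is valid.

Each $C$ contains one point $y_C$ whose digits vanish at all positions not
dividing $G$. Put $U_i=\bigcup_CU_i^C$ for $i\geq2$. Define $U_1$ by taking
$U_1\cap C$ to be $U_1^C$ or $C\setminus U_1^C$, so that $y_C\in U_1$ exactly
when $y_C=0$. By Lemma~\ref{lem:nerve}(ii), condition \eqref{eq:valid} only
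compares points of the same class $C$. Hence $(U_1,\ldots,U_r)$ is valid.

The values at the points $y_C$ show that $G\mid\cond(\one_{U_1})$. For each of
the tuples, $\one_{U_i}$ depends on every free position that divides $d_i$ but
not $G$. By \eqref{eq:period}, the fundamental period is divisible by $P$ and
by all entries of all tuples. It therefore equals $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Let $B_f$ be a tiling in $\Z_N$, and let $F_i$ be the tuple of the functions
$f_s$ with $s\mid P_i$. For $\delta\in\E_I$, assertion \eqref{eq:strong} reads
\begin{equation}\label{eq:top}
y\equiv y'\pmod{\gcd(\delta,N)}\quad\Longrightarrow\quad
F_i(y)=F_i(y')\text{ for some }i\in I.
\end{equation}
Taking $I=\{i\}$ and noting that conductors are free, we obtain
\begin{equation}\label{eq:conductor}
\cond(F_i)\mid N_i.
\end{equation}
By \eqref{eq:period}, every fundamental period divides $L$. Equality holds in
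\eqref{eq:conductor} for the valid tuple in which $U_i$ is a class modulo
$N_i$ and the other entries are empty. For $N=L$, this tiling has fundamental
period $\lcm(P,D_i)$. Hence $L$ is the least common period.

Now suppose that $B_f$ has fundamental period $N$. Let $C$ be a class of $Y$
modulo $G$. It is the product of the digit sets at the free positions not
dividing $G$. Let $d_i$ be the least common multiple of $G$ and the positions
on which $F_i|_C$ depends. Then $d_i$ is free and $G\mid d_i\mid N_i$. We
claim that $(d_i)$ is compatible.

Otherwise there are a set $I$ with pairwise coprime quotients $d_i/G$ and an
element $\delta\in\E_I$ divisible by no $d_i$ with $i\in I$. Since
$G\mid\delta$, each $F_i|_C$ with $i\in I$ depends on some position
$s_i\nmid\delta$. By coprimality, these functions depend on pairwise disjoint
sets of positions. Choosing the digits on these sets separately, we find
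$y,y'\in C$ that differ only at the positions $s_i$ and satisfy
$F_i(y)\neq F_i(y')$ for all $i\in I$. This contradicts \eqref{eq:top}.

The $K$ classes thus give $K$ compatible tuples. The least common multiple of
$P$ and their entries divides $N$ and is divisible by every $\cond(F_i)$. By
\eqref{eq:period} it equals $N$, so $N$ is admissible.

In case (i), let $\ell$ be a prime dividing some $N_i/G$. A free power of
$\ell$ then divides $N$, so $\ell$ divides $|Y|=N/|A|$ and $\ell\geq r-1$. The
quotients $N_i/G$ have greatest common divisor $1$, so $\ell$ divides at most
$r-1$ of them. Proposition~\ref{prop:construction} applies.

In case (ii), each prime power dividing $N$ but not $P$ is free and divides
some $D_i$. Thus
\begin{equation}\label{eq:lcm}
N=\lcm(P,N_1,\ldots,N_r)\qquad\text{whenever }P\mid N\mid L.
\end{equation}
The $r$ tuples $(G,\ldots,G,N_i,G,\ldots,G)$ are compatible by
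Lemma~\ref{lem:nerve}(ii). Repeat one of them to obtain $K$ tuples, and apply
Proposition~\ref{prop:construction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
If $G>1$, then $K\geq2$ and case (ii) applies. If $G=1$, then $K=1$ and
$N_1,N_2$ are coprime. By \eqref{eq:lcm}, divisors $d_i$ of $N_i$ satisfy
$\lcm(P,d_1,d_2)=N$ exactly when $e_1\mid d_1$ and $e_2\mid d_2$. Some such
pair is compatible if and only if $(e_1,e_2)$ is compatible.
\end{proof}

\begin{example}
Let $A=\{0,15\}\oplus\{0,14,28\}$, a tile of the kind used in \cite{Kol}. Here
$P=6$, $(D_1,D_2)=(5,7)$ and $1\in\E_{\{1,2\}}$. Corollary~\ref{cor:two} gives
\[
\M(A)=\{6,30,42\},\qquad\M(11A)=\{6,30,42,66,330,462,2310\}.
\]
The least common period $210$ of $A$ is not a fundamental period, and
$\M(11A)$ is not an interval under divisibility. Moreover, $\Phi_{2310}$ has
degree $480$, while $\max(11A)=473$. So the description
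$\M(A)=\{N:P\mid N,\ \Phi_N(x)\mid A(x)\}$ from \cite{HWWZ} does not extend to
$r=2$.
\end{example}

\section{Sharpness of the hypothesis on small primes}\label{sec:sharp}

We now construct tiles for which \eqref{eq:condition} is a prescribed list of
constraints. For a finite set $V$ of primes, write
$Y_V=\prod_{\ell\in V}\Z_\ell$.

A \emph{system} consists of a finite set $\mathcal V$ of primes, called
\emph{variables}, unknown functions $F_1,\ldots,F_{r-1}$ on $Y_{\mathcal V}$
with $r\geq2$, a \emph{scope} $V_i\subset\mathcal V$ for each $F_i$, and a
list of rules. For $W\subset V_i$, the \emph{event} $\langle F_i,W\rangle$
occurs at $y$ if $F_i$ is nonconstant on the set of points that agree with $y$
outside $W$. A \emph{rule} is a nonempty family of events
$\langle F_i,W_i\rangle$, $i\in I$, such that
\begin{equation}\label{eq:rule}
W_i\cap V_j=\varnothing\qquad(i,j\in I,\ i\neq j).
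\end{equation}
In a \emph{solution}, each $F_i$ depends only on the variables in its scope,
and there is no point at which all events of a rule occur. The solution is
\emph{full} if, for every variable, some $F_i$ depends on it.

\begin{lemma}\label{lem:realization}
Consider a system with $\rho$ rules. Let $p_1,\ldots,p_r$ be distinct primes
outside $\mathcal V$ with $p_r\geq r+\rho$. Put $P=p_1\cdots p_r$ and
$N=P\prod_{\ell\in\mathcal V}\ell$. There is a complete residue system
$A\subset[0,N)$ modulo $P$, containing $0$, such that $B_f$ is a tiling in
$\Z_N$ if and only if $f_{p_r}$ is constant and
$(f_{p_1},\ldots,f_{p_{r-1}})$ is a solution. The set $A$ can be listed in
time polynomial in $P$ and $\log N$.

Consequently, if $N\in\M(A)$, then the system has a full solution. If it has a
full solution with values in $\{0,1\}$, then $N\in\M(A)$.
\end{lemma}

\begin{proof}
Label the functions and the rules by the residues $k=0,\ldots,r+\rho-2$ modulo
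$p_r$. At least one residue is not a label. For each label $k$, define sets
$Z_{k,i}\subset\mathcal V$ for $i<r$. If $k$ labels $F_i$, put
$Z_{k,i}=\mathcal V\setminus V_i$. If $k$ labels a rule with index set $I$,
choose a cyclic permutation $\tau$ of $I$ and put $Z_{k,i}=W_{\tau(i)}$ for
$i\in I$. All remaining $Z_{k,i}$ are empty.

Let $x\in\prod_{i=1}^r\Z_{p_i}$ and $\ell\in\mathcal V$. If $x_r=k$ is a
label, put $h_\ell(x)=1$ when $\ell\in Z_{k,i}$ for some $i<r$ with
$x_i\neq0$, and $h_\ell(x)=0$ otherwise. If $x_r$ is not a label, put
$h_\ell(x)=1$. Let $A$ consist of the integers $a(x)\in[0,N)$ defined by
\[
a(x)\equiv x_i\pmod{p_i},\qquad a(x)\equiv h_\ell(x)\pmod\ell.
\]
Then $A\oplus P\Z=\Z$, $S_A=\{p_1,\ldots,p_r\}$, and $Y$ is identified with
$Y_{\mathcal V}$. Condition \eqref{eq:condition} for $\delta=a(x)-a(x')$ says:
if $y_\ell=y'_\ell$ for all $\ell$ with $h_\ell(x)=h_\ell(x')$, then
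$f_{p_i}(y)=f_{p_i}(y')$ for some $i$ with $x_i\neq x_i'$.

For $x=0$ and $x'=(0,\ldots,0,k')$, where $k'$ is not a label, this says that
$f_{p_r}$ is constant. The conditions with $x_r\neq x_r'$ then all hold. Those
in which $x_r=x_r'$ is not a label are trivial. Suppose that $x_r=x_r'=k$ is a
label, and let $J=\{i:x_i\neq x_i'\}$. The vectors $h(x),h(x')$ agree outside
$Z=\bigcup_{i\in J}Z_{k,i}$, and they differ on all of $Z$ if
$x=(0,\ldots,0,k)$. With $F_i=f_{p_i}$, the remaining conditions are
therefore the following, for all labels $k$ and all nonempty
$J\subset\{1,\ldots,r-1\}$:
\begin{equation}\label{eq:label}
y,y'\text{ agree outside }Z\quad\Longrightarrow\quad
F_i(y)=F_i(y')\text{ for some }i\in J.
\end{equation}

If $k$ labels $F_i$, these conditions say exactly that $F_i$ depends only on
$V_i$. Assume this for all $i$, and let $k$ label a rule with index set $I$.
If $J\cap I=\varnothing$, then $Z=\varnothing$. If $J\cap I$ is a nonempty
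proper subset of $I$, it contains an index $i$ with $\tau^{-1}(i)\notin J$,
and $Z\cap V_i=\varnothing$ by \eqref{eq:rule}. In both cases \eqref{eq:label}
holds. The case $J\supset I$ follows from the case $J=I$, in which
$Z=\bigcup_{i\in I}W_i$. By \eqref{eq:rule}, the sets $W_i$ are disjoint, and
changing $y$ on $W_i$ affects no $F_j$ with $j\in I\setminus\{i\}$. So
\eqref{eq:label} fails for $J=I$, a given $y$ and some $y'$ exactly when all
events of the rule occur at $y$. The final assertions follow from
\eqref{eq:period}.
\end{proof}

Suppose that the scope of a function $R$ consists of a set $V$ and some
\emph{private} variables, which lie in no other scope. For a private variable
$w$, we call the event $\langle R,\{w\}\rangle$ a \emph{flag} on $V$. We
identify it with the set of points of $Y_V$ at which it occurs for some values
of the private variables. In a full solution every flag is nonempty.
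Conversely, any nonempty sets $U_w\subset Y_V$ are the flags of
\begin{equation}\label{eq:flags}
R=\sum_w\one_{\{y_w=0\}}\one_{U_w}\bmod2.
\end{equation}
This function depends on all its private variables. If some $U_w$ is a single
point, it also depends on all variables in $V$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Take $\ell+1$ functions with scopes $\{\ell,w_i\}$, where the $w_i$ are
distinct primes larger than $\ell$. Each function carries one flag on
$\{\ell\}$. Let every pair of these flags be a rule. A full solution would
give $\ell+1$ disjoint nonempty subsets of $\Z_\ell$. Hence
Lemma~\ref{lem:realization} gives a tile with $r=\ell+2$ and $N\notin\M(A)$.

By \eqref{eq:conductor} and its case of equality, $N_i$ is the largest
conductor of $f_{p_i}$ among the tilings in $\Z_N$. Any one of the functions
may be chosen arbitrarily on its scope if the others are constant. So
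$N_i=\ell w_i$ for $i<r$, and $N_r=G=K=1$. If the $N_i$ with $i\in I$ are
pairwise coprime, then $|I|=1$ or $r\in I$. Thus $(N_1,\ldots,N_r)$ is
compatible, and $N$ is admissible.
\end{proof}

\section{Complexity of the general case}\label{sec:complexity}

Rules only forbid events, and fullness only requires that each variable matter
somewhere. The following subsystem uses two small primes to force an event at
every point of an exponentially large set.

An \emph{oracle} on a set $V$ of variables, with a finite nonempty answer set
$\Omega$, has internal variables $c_1,c_2,w_1,w_2,t,u,v$ and $q_k\geq3$ for
$k\in\Omega$. They lie in no scope outside the oracle. Put
\[
Q=\{q_k:k\in\Omega\},\qquad V^-=V\cup Q\cup\{u\},\qquad V^+=\{t,v\}.
\]
For $i=1,2$, the oracle has a function $H_i$ with scope
$V^-\cup V^+\cup\{c_i,w_i\}$. It also has flags $C_{i,j}$ on $\{c_i\}$ for
$0\leq j<c_i$, a flag $R_0$ on $\{t\}$, and flags $R_1,R_2$ on $Q$. Each flag
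has its own function, so there are $c_1+c_2+5$ functions in all. The rules,
for $i=1,2$, are
\begin{enumerate}
\item[(O1)] $\{C_{i,j},C_{i,j'}\}$ for $j\neq j'$;
\item[(O2)] $\{C_{i,0},\langle H_i,V^+\rangle\}$, and
$\{C_{i,j},\langle H_i,V^-\rangle\}$ for $j\neq0$;
\item[(O3)] $\{\langle H_1,\{c_1\}\rangle,\langle H_2,\{c_2\}\rangle\}$;
\item[(O4)] $\{R_0,R_i,\langle H_i,\{c_i,w_i\}\rangle\}$.
\end{enumerate}
They all satisfy \eqref{eq:rule}. We say that the oracle \emph{answers $k$} at
$x\in Y_V$ if $\langle H_1,\{q_k\}\rangle$ occurs at $x$ for some values of
the internal variables.

\begin{lemma}\label{lem:oracle}
\begin{enumerate}
\item[(i)] In a full solution of any system containing the oracle, the oracle
gives at least one answer at every $x\in Y_V$.
\item[(ii)] For every map $\kappa:Y_V\to\Omega$, the rules
\textup{(O1)--(O4)} have a $\{0,1\}$-valued solution in which $\kappa(x)$ is
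the only answer at $x$, and $H_1$ depends on $x$ only through $\kappa(x)$.
Every internal or private variable affects some function of this solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $c_i$ flags $C_{i,j}$ are nonempty and disjoint by (O1). After
relabelling the elements of $\Z_{c_i}$, we have $C_{i,j}=\{j\}$. By (O2),
$H_i$ is independent of $V^+$ where $y_{c_i}=0$, and independent of $V^-$
elsewhere. For $\xi\in Y_{V^-}$ and $\eta\in Y_{V^+}$, we may therefore define
functions of $(c,w)\in(\Z_{c_i}\setminus\{0\})\times\Z_{w_i}$ by
\[
\alpha_i(\xi):(c,w)\mapsto H_i(\xi,\eta,0,w),\qquad
\beta_i(\eta):(c,w)\mapsto H_i(\xi,\eta,c,w).
\]
They are unequal exactly when $\langle H_i,\{c_i\}\rangle$ occurs at
$(\xi,\eta)$ for some value of $w_i$. Let $\mathcal P$ be the set of pairs
$(\alpha_1(\xi),\alpha_2(\xi))$, and $\mathcal Q$ the set of pairs
$(\beta_1(\eta),\beta_2(\eta))$. We record three properties.

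First, by (O3), every point of $\mathcal P$ agrees with every point of
$\mathcal Q$ in at least one coordinate. Second, $|\mathcal P|\geq2$ and
$|\mathcal Q|\geq2$, since the solution is full and only $H_1,H_2$ can depend
on $u$ or $v$. Third, neither coordinate is constant on
$\mathcal P\cup\mathcal Q$. Indeed, if the $i$th coordinate were constant,
then $H_i$ would be a function of $w_i$ alone. It would be nonconstant by
fullness. This contradicts (O4), since $R_0$ and $R_i$ are nonempty.

Suppose that $o\in\mathcal P\cap\mathcal Q$. Every other point of
$\mathcal P\cup\mathcal Q$ agrees with $o$ in exactly one coordinate. A point
of $\mathcal P\setminus\{o\}$ and a point of $\mathcal Q\setminus\{o\}$ must
use the same coordinate, since otherwise they differ in both. Both sets are
nonempty, so one coordinate is constant on $\mathcal P\cup\mathcal Q$, a
contradiction. Hence, for all $\xi,\eta$, the equality
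$\alpha_i(\xi)=\beta_i(\eta)$ holds for exactly one $i$.

Fix $x\in Y_V$, a value of $u$, and a point $\eta$ whose $t$-coordinate lies
in $R_0$. For $i=1,2$, let $\xi_i$ consist of $x$, that value of $u$, and a
point of $R_i$. By (O4), $\alpha_i(\xi_i)=\beta_i(\eta)$. Thus
$\alpha_1(\xi_1)=\beta_1(\eta)\neq\alpha_1(\xi_2)$. Since $\xi_1,\xi_2$ differ
only on $Q$, some event $\langle H_1,\{q_k\}\rangle$ occurs at $x$.

(ii) Let $\alpha$ be the value of the variable $q_{\kappa(x)}$ if this value
is $0$ or $1$, and let $\alpha=\one_{\{y_u=0\}}$ otherwise. Let
$\beta=\one_{\{y_t\neq0,\ y_v=0\}}$. Put $H_i=0$ where $y_{w_i}\neq0$, and
elsewhere put
\[
H_1=\begin{cases}\alpha,&y_{c_1}=0,\\ \beta,&y_{c_1}\neq0,\end{cases}
\qquad
H_2=\begin{cases}1-\alpha,&y_{c_2}=0,\\ \beta,&y_{c_2}\neq0.\end{cases}
\]
Use \eqref{eq:flags} with $C_{i,j}=\{j\}$, $R_0=\{0\}$,
$R_1=\{(0,\ldots,0)\}$ and $R_2=\{(1,\ldots,1)\}$. Rules (O1) and (O2) are
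immediate. Rule (O3) holds because $\beta$ equals $\alpha$ or $1-\alpha$. Rule
(O4) holds because $H_i=0$ wherever $R_0$ and $R_i$ both occur. The flag
functions depend on $c_1,c_2,t$ and all $q_k$, while $H_i$ depends on
$u,v,w_i$. At $x$, the only variable of $Q$ on which $H_1$ depends is
$q_{\kappa(x)}$.
\end{proof}

A \emph{dependency quantified Boolean formula} consists of integers
$1\leq n\leq m$, sets $X_1,\ldots,X_m\subset\{1,\ldots,n\}$ with $X_j=\{j\}$
for $j\leq n$, and a Boolean formula in $m$ variables. It is \emph{true} if
there are functions $\phi_j:\{0,1\}^n\to\{0,1\}$ such that $\phi_j$ depends
only on the coordinates in $X_j$, $\phi_j(e)=e_j$ for $j\leq n$, and
$(\phi_1(e),\ldots,\phi_m(e))$ satisfies the formula for every $e$. Deciding
truth is $\mathsf{NEXP}$-complete \cite{PRA}. By adding a variable with
$X_j=\{1,\ldots,n\}$ for each gate, we may assume that the formula is a
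conjunction of clauses with three literals. The reduction below checks three
copies of an assignment against each other, as is usual for multi-prover proof
systems.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
The problem is in $\mathsf{NEXP}$, since one can guess a subset of $\Z_N$ and
test it in time polynomial in $N$ and the input length.

Given a formula as above, take variables $z_1,\ldots,z_n$ and
$\iota_1,\iota_2,\iota_3\geq m$, and put $Z=\{z_1,\ldots,z_n\}$. For
$g=1,2,3$, take an oracle $\mathcal I_g$ on $\{\iota_g\}$ with answer set
$\{1,\ldots,m\}$, and an oracle $\mathcal O_g$ on $\{\iota_g\}\cup Z$ with
answer set $\{0,1\}$. Write $[\mathcal I_g=j]$ and $[\mathcal O_g=b]$ for the
events that define their answers. Let $H$ be the function $H_1$ of
$\mathcal O_1$. One further function carries flags on
$\{\iota_1,\iota_2,\iota_3\}\cup Z$, namely $T_{g,j}$ for $g\leq3$, $j\leq m$,
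and $T'_{j,b}$ for $j\leq n$, $b\in\{0,1\}$. To the rules of the six oracles
we add
\begin{enumerate}
\item[(R1)] $\{T_{g,j},[\mathcal I_g=k]\}$ for $k\neq j$;
\item[(R2)] $\{T'_{j,b},[\mathcal I_1=k]\}$ for $k\neq j$, and
$\{T'_{j,b},[\mathcal O_1=1-b]\}$;
\item[(R3)] $\{[\mathcal I_1=j],\langle H,\{z_k:k\notin X_j\}\rangle\}$;
\item[(R4)] $\{[\mathcal I_g=j],[\mathcal I_{g'}=j],[\mathcal O_g=0],
[\mathcal O_{g'}=1]\}$ for $g\neq g'$;
\item[(R5)] $\{[\mathcal I_g=j_g],[\mathcal O_g=b_g]:g=1,2,3\}$ for each
clause, where its $g$th literal is false when variable $j_g$ has the value
$b_g$.
\end{enumerate}
These rules satisfy \eqref{eq:rule}. The internal variables of different
oracles, and the private variables of the last function, can be chosen
independently. Thus the rules forbid the corresponding combinations of flags
and answers.

Suppose that the system has a full solution. For $z\in Y_Z$, let
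$\Gamma_{g,j}(z)$ be the set of answers of $\mathcal O_g$ at the points
$(\iota,z)$ for which $\mathcal I_g$ answers $j$ at $\iota$. Since $T_{g,j}$
is nonempty, (R1) and Lemma~\ref{lem:oracle}(i) show that such an $\iota$
exists and that $\Gamma_{g,j}(z)\neq\varnothing$. By (R4), the sets
$\Gamma_{1,j}(z),\Gamma_{2,j}(z),\Gamma_{3,j}(z)$ are all equal to one
singleton $\{\psi_j(z)\}$. By (R3), $\psi_j$ depends only on the $z_k$ with
$k\in X_j$. By (R5), the values $\psi_j(z)$ satisfy every clause. For
$j\leq n$, rule (R2) and Lemma~\ref{lem:oracle}(i) show that $\psi_j$ takes
both values. Choose $\zeta_j(b)\in\Z_{z_j}$ at which it equals $b$. The
functions
\[
\phi_j(e)=\psi_j(\zeta_1(e_1),\ldots,\zeta_n(e_n))
\]
show that the formula is true.

Conversely, suppose that the formula is true, with functions $\phi_j$. Choose
surjections $\lambda_g:\Z_{\iota_g}\to\{1,\ldots,m\}$, and let
$\pi:Y_Z\to\{0,1\}^n$ be a product of surjections $\Z_{z_k}\to\{0,1\}$. Apply
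Lemma~\ref{lem:oracle}(ii) to $\mathcal I_g$ with $\kappa=\lambda_g$, and to
$\mathcal O_g$ with $\kappa(\iota,z)=\phi_{\lambda_g(\iota)}(\pi(z))$. Let
$T_{g,j}$ be a single point at which $\lambda_g=j$. Let $T'_{j,b}$ be a single
point at which $\lambda_1=j$ and $\pi(z)_j=b$. With \eqref{eq:flags}, this
gives a full $\{0,1\}$-valued solution.

It remains to choose the primes. For the twelve variables $c_i$ of the six
oracles, use the twelve smallest primes, whose sum is $197$. The system then
has $197+6\cdot5+1=228$ functions. Let $p_1,\ldots,p_{228}$ be the next $228$
primes. The number of variables and the number $\rho$ of rules are polynomial
in the size of the formula. For $p_{229}$ and the remaining variables, use
successive primes exceeding $p_{228}+m+\rho$. They have polynomial size by
Chebyshev's estimate. Hence $P$ and $\log N$ are polynomially bounded, and
Lemma~\ref{lem:realization} produces $A$ and $N$ in polynomial time. We have
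shown that $N\in\M(A)$ if and only if the formula is true. The last assertion
follows because $\mathsf{NP}\neq\mathsf{NEXP}$, by the nondeterministic time
hierarchy theorem \cite[Chapter~3]{AB}.
\end{proof}

\end{document}
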